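\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\title{Beyond the linear programming bound for the order of a regular graph with given second eigenvalue}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cioab\u{a}, Koolen, Nozaki and Vermette bounded the maximum order $v(k,\lambda)$ of a connected $k$-regular graph with second eigenvalue at most $\lambda$ by roughly $(1+k/c)(k-1)^{t-2}$, where $t$ and $c$ are determined by $\lambda$. We show that, for every $t$, the factor $1+k/c$ can be replaced by $2+o(1)$ when $k^{3/4}\ll c\le k$. In general neither the constant $2$ nor the exponent $3/4$ can be lowered. In a smaller range we obtain a bound that is attained exactly. In particular, $v(k,\sqrt k)=2k^2$ for all large prime powers $k$.
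\end{abstract}

\section{Introduction}

Let $G$ be a connected $k$-regular graph on $n$ vertices, with adjacency matrix $A$ and eigenvalues $k=\lambda_1>\lambda_2\ge\dots\ge\lambda_n$. We use \cite{BCN} as our reference for distance-regular graphs and generalized polygons, and we write $a\ll b$ for $a=o(b)$.

Let $v(k,\lambda)$ be the largest order of such a graph with $\lambda_2\le\lambda$. For $k\ge3$ it is finite exactly when $\lambda<2\sqrt{k-1}$, by the Alon--Boppana theorem \cite{Ni} and the work of Marcus, Spielman and Srivastava \cite{MSS}. Let $T(k,t,c)$ be the tridiagonal matrix of order $t$ whose subdiagonal is $(1,\dots,1,c)$, whose superdiagonal is $(k,k-1,\dots,k-1)$ and whose rows sum to $k$. Using the linear programming method of Nozaki \cite{N}, Cioab\u{a}, Koolen, Nozaki and Vermette \cite[Theorem 2.3]{CKNV} proved that
\begin{equation}\label{old}
v(k,\lambda)\le M(k,t,c)=2\sum_{i=0}^{t-3}(k-1)^i+\Bigl(1+\frac kc\Bigr)(k-1)^{t-2}
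\end{equation}
when $\lambda$ is the second largest eigenvalue of $T(k,t,c)$. Equality requires a distance-regular graph with this quotient matrix. Every $\lambda\in[-1,2\sqrt{k-1})$ arises in this way.

Stronger results are known for $t=3$ and small $\lambda$. Work of Balla \cite{Ba}, Ihringer \cite{Ih} and R\"aty, Sudakov and Tomon \cite{RST} (see also \cite{BRST}) gives $v(k,\lambda)=(2+o(1))k$ for $0\le\lambda\ll k^{1/3}$. Yang and Koolen \cite{YK} showed that $v(k,\lambda)-2k$ is bounded above for fixed $\lambda$ and large $k$. Gupta \cite{Gu} recently found its limit superior, along with an explicit bound for $1<\lambda<k^{1/3}$. For bipartite graphs, Cioab\u{a}, Koolen and Nozaki \cite{CKN} improved \eqref{old} for every $t$. For general graphs and $t\ge4$, the only improvements we know of come from rounding, from the nonexistence of graphs meeting the bound, or from small cases; see \cite{CGNX}. For example, Problem 5.1 of \cite{CKNV} asks for $v(k,\sqrt k)$, and for prime powers $k$ the bounds recorded in \cite{CGNX} are
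\[
2k^2\le v(k,\sqrt k)\le 2k^2+k^{3/2}-k-\sqrt k+1 .
\]

In this paper we improve \eqref{old} for every $t$. Our main result, Theorem \ref{main}, is an explicit bound which replaces the factor $1+k/c$ by $2+o(1)$ when $k^{3/4}\ll c\le k$. Put
\[
\sigma_d=2\sqrt{k-1}\cos\frac{\pi}{d+1}.
\]
The theorem shows that $v(k,\lambda)$ stays below $(2+o(1))k^d$ until $\lambda$ exceeds $\sigma_d$ by about $k^{1/4}$, although \eqref{old} grows by a factor of about $k^{1/4}$ on this interval. Generalized polygons show that both the constant and the exponent are sharp. In Section \ref{sec:exact} we prove that for $t\ge4$ and $C_tk^{11/12}\le c\le k$ the bipartite bound of \cite{CKN} holds for all graphs, which gives two new infinite families of exact values. In Section \ref{sec:other} we improve \eqref{old} by a factor independent of $t$ for every $k\ge3$ and every nonintegral $c\ge1$. Table \ref{tab} lists some consequences.

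\begin{table}[ht]
\centering\small
\caption{Some of our results, for fixed $d\ge2$ and large $k$}\label{tab}
\begin{tabular}{|c|c|c|c|}
\hline
$\lambda$ & Conditions & Bound \eqref{old} & $v(k,\lambda)$\\
\hline
$\sigma_d+x$ & $1\le x\ll k^{1/4}$ & $\Theta(xk^d)$ & $\le(2+o(1))k^d$\\
$\sigma_d+x$ & $d\in\{2,3,5\}$, $k^{0.03}\le x\ll k^{1/4}$ & $\Theta(xk^d)$ & $=(2+o(1))k^d$\\
$\sqrt k$ & $k$ a prime power & $2k^2+(1+o(1))k^{3/2}$ & $=2k^2$\\
$r$ & $k=r^2-r+1$, $r$ a power of $2$ & $(3+o(1))k^2$ & $=2(r^2+1)k$\\
$\frac12(\sqrt{4k-3}-1)$ & & $k^2+1$ & $<\frac45(k^2+1)$\\
\hline
\end{tabular}
\end{table}

\section{Linear programming method}\label{sec:lp}

Throughout, $k,t\ge3$ and
\[
d=t-2,\qquad q=k-1,\qquad [j]=1+q+\dots+q^{j-1}.
\]
Define $S_0=1$, $S_1=x$ and $S_{j+1}=xS_j-qS_{j-1}$. Put $F_0=1$, $F_1=x$ and $F_j=S_j-S_{j-2}$ for $j\ge2$. The entries of $F_j(A)$ count non-backtracking walks of length $j$ (see \cite{N}). Hence $S_j(A)=F_j(A)+F_{j-2}(A)+\cdots$ is a nonnegative integer matrix with row sums $S_j(k)=[j+1]$. The $S_j$ are rescaled Chebyshev polynomials of the second kind. In particular, $\sigma_d$ is the largest zero of $S_d$, and
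\begin{equation}\label{prod}
S_iS_j=\sum_{l=0}^{\min(i,j)}q^lS_{i+j-2l}.
\end{equation}
Let $L(f)$ be the coefficient of $F_0$ when a polynomial $f$ is expanded in the $F_j$. Thus $L(S_j)$ is $1$ for even $j$ and $0$ for odd $j$. Call $f$ \emph{admissible} if its coefficients of $F_1,F_2,\dots$ are nonnegative. For this it is enough that its coefficients of $S_1,S_2,\dots$ are nonnegative. If $f$ is admissible, then
\begin{equation}\label{diag}
f(A)_{uu}\ge L(f)\quad\text{for every vertex }u.
\end{equation}

When $\lambda_2\le\lambda$ and $0\le\lambda<k$, we write
\[
\tau=\sqrt{k\lambda},\qquad E=\lambda I-A+\frac{k-\lambda}{n}J,
\]
where $J$ is the all-ones matrix. Then $\lambda\le\tau<k$ and $E$ is positive semidefinite.

The following lemma is the constraint that the usual linear program does not see. It says that, in a suitable sense, the eigenvalues below $-\tau$ together weigh no more than a single eigenvalue $-k$. Its proof uses an entrywise square, as do the Krein conditions and the arguments of \cite{Ba,BRST,Ih}. Buhai, Hua, Steurer and V\'ari-Kakas \cite{BHSV} were the first to bound the number of large negative eigenvalues by the number of large positive ones. The lemma is a sharp weighted form of their result for graphs with one large positive eigenvalue.

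\begin{lemma}\label{key}
If $\lambda_2\le\lambda$ and $0\le\lambda<k$, then
\[
\sum_{i\ge2}\max(\lambda_i^2-k\lambda,\,0)\le k(k-\lambda).
\]
\end{lemma}

\begin{proof}
Only the eigenvalues $\lambda_i<-\tau$ contribute, and all sums over $i$ below run over these. Let $\phi_i$ be corresponding orthonormal eigenvectors, and put
\[
p_i=\sqrt{\lambda_i^2-\tau^2},\qquad P=\sum_ip_i\phi_i\phi_i^{\top},\qquad \Sigma=\sum_ip_i^2=\tr P^2 .
\]
By the Schur product theorem the entrywise square $P\circ P$ is positive semidefinite, so
\begin{equation}\label{schur}
0\le\tr\bigl(E(P\circ P)\bigr)=\sum_u\Bigl(\lambda P_{uu}^2-\sum_{w\sim u}P_{uw}^2\Bigr)+\frac{k-\lambda}{n}\Sigma .
\end{equation}
The triangle inequality for the plane vectors $p_i\phi_i(u)^2\,(\tau,p_i)$ gives
\[
-(AP)_{uu}=\sum_ip_i\phi_i(u)^2\sqrt{\tau^2+p_i^2}\ \ge\ \sqrt{\tau^2P_{uu}^2+\bigl((P^2)_{uu}\bigr)^2}.
\]
By the Cauchy--Schwarz inequality,
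\[
\sum_{w\sim u}P_{uw}^2\ge\frac{\bigl((AP)_{uu}\bigr)^2}{k}\ge\lambda P_{uu}^2+\frac{\bigl((P^2)_{uu}\bigr)^2}{k}.
\]
Since $\sum_u((P^2)_{uu})^2\ge\Sigma^2/n$, inequality \eqref{schur} yields $\Sigma^2/(kn)\le(k-\lambda)\Sigma/n$.
\end{proof}

Equality holds for every bipartite graph. Summing \eqref{diag} over all vertices and applying the lemma gives the following theorem, whose case $K=0$ is Nozaki's bound \cite{N}.

\begin{theorem}\label{lp}
Suppose that $\lambda_2\le\lambda$ and $0\le\lambda<k$. Let $f$ be admissible, and let $K\ge0$ satisfy $f(\lambda_i)\le K\max(\lambda_i^2-k\lambda,0)$ for all $i\ge2$. Then
\[
nL(f)\le f(k)+Kk(k-\lambda).
\]
\end{theorem}

From now on $\lambda$ denotes the second largest eigenvalue of $T(k,t,c)$. By \cite[Section 2]{CKNV}, we have $\lambda<2\sqrt q$, and $\lambda$ is the largest zero of
\begin{equation}\label{Phi}
\Phi=c(F_0+\dots+F_d)+F_{d+1}=(x+c)S_d-(k-c)S_{d-1}.
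\end{equation}
Until Section \ref{sec:other} we assume $0<c\le k$. Then $\Phi(\sigma_d)\le0$, so $\lambda\ge\sigma_d$. As $S_d/S_{d-1}$ increases on $[\sigma_d,\infty)$, there is no other zero of $\Phi$ in this interval. Put
\[
\delta=\frac{S_d(\lambda)}{S_{d-1}(\lambda)}=\frac{k-c}{c+\lambda}\ge0 .
\]
For $0\le s<c+\lambda$ define
\[
N(s)=2[d]+\frac{2q^d}{1-\dfrac{\delta s}{k+\lambda-s}}
=2\sum_{i=0}^{t-3}(k-1)^i+2(k-1)^{t-2}\,\frac{1-s/(k+\lambda)}{1-s/(c+\lambda)} .
\]

\begin{theorem}\label{main}
Let $k,t\ge3$, and let $\lambda$ be the second largest eigenvalue of $T(k,t,c)$. If $\sqrt{k\lambda}-\lambda<c\le k$, then
\[
v(k,\lambda)\le N\bigl(\sqrt{k\lambda}\,\bigr).
\]
With $\rho=\sqrt{\lambda/k}$, this bound is smaller than $M(k,t,c)$ if and only if
\begin{equation}\label{better}
\delta>0\quad\text{and}\quad\delta\rho(1+\rho)<1-2\rho-\rho^3 .
\end{equation}
\end{theorem}

For every $k\ge100$ and every $t$, condition \eqref{better} holds on an interval of values of $c$ just below $k$. For large $k$ it holds whenever $2k^{3/4}\le c<k$.

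The proof uses the polynomials
\[
g=S_d-\delta S_{d-1},\qquad h=\frac{g}{x-\lambda},\qquad f=(x-\lambda)(x+\tau)h^2=g^2+(\lambda+\tau)gh .
\]
By the Christoffel--Darboux formula,
\begin{equation}\label{CD}
h=\sum_{j=0}^{d-1}q^{d-1-j}\frac{S_j(\lambda)}{S_{d-1}(\lambda)}S_j ,
\end{equation}
and these coefficients are positive. So $h>0$ on $[\lambda,\infty)$, and $\lambda$ is the largest zero of $g$. Moreover, $g$ is the characteristic polynomial of the symmetric tridiagonal matrix with diagonal $(0,\dots,0,\delta)$ and off-diagonal entries $\sqrt q$. We compare it with the matrix for $\delta=0$, using Weyl's inequalities and the Perron vector of a path. This shows that the zeros of $h$ are real and lie in $[-\lambda,\lambda]$, and that
\begin{equation}\label{shift}
\frac{2\delta}{d+1}\sin^2\frac{\pi}{d+1}\le\lambda-\sigma_d\le\delta .
\end{equation}

For a polynomial $\psi$, let $\psi^+$ be the value at $k$ of the sum of its terms of degree congruent to $d$ modulo $2$, and let $\psi^-=\psi(k)-\psi^+$. Thus $g^+=[d+1]$ and $g^-=-\delta[d]$. From $(x-\lambda)h=g$ and \eqref{CD} we get
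\begin{equation}\label{hpm}
kh^--\lambda h^+=[d+1],\qquad kh^+-\lambda h^-=-\delta[d],\qquad 0\le h^+\le\frac{\lambda}{k}h^- .
\end{equation}
By \eqref{prod}, for $j\le i$ the number $L(S_iS_j)$ equals $S_j(k)$ if $i\equiv j\pmod 2$, and is $0$ otherwise. Hence
\begin{equation}\label{Lg}
L(g\psi)=\psi^+-\delta\psi^-\qquad\text{if }\deg\psi\le d .
\end{equation}

\begin{lemma}\label{adm}
If $d\ge2$, $2\lambda\delta\le q$ and $4\delta\le\lambda+\tau$, then $gh$ and $f$ are admissible.
\end{lemma}

\begin{proof}
Put $U_j=q^{-j/2}S_j$, $\epsilon=\delta/\sqrt q$, $\ell=\lambda/\sqrt q$ and $b_j=U_j(\lambda)/U_{d-1}(\lambda)$, with $b_{-1}=0$. Then $b_j\ge0$ for $j\le d$, $b_{d-1}=1$, $b_{j-1}+b_{j+1}=\ell b_j$ and $\epsilon\ell\le1/2$. By \eqref{CD},
\[
q^{1/2-d}gh=(U_d-\epsilon U_{d-1})\sum_{j=0}^{d-1}b_jU_j .
\]
Let $1\le m\le2d-1$. By \eqref{prod}, the coefficient of $U_m$ on the right is
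\[
a_m=\sum_{j\in R}b_j-\epsilon\sum_{j\in R'}b_j .
\]
Here $R$ consists of the $j\le d-1$ with $j\ge|d-m|$ and $j\equiv d-m\pmod2$, and $R'$ of the $j\le d-1$ with $j\ge|d-1-m|$ and $j\equiv d-1-m\pmod2$. If $j\in R'$ and $j<d-1$, then $j+1\in R$. If $d-1\in R'$, then $m$ is even and $d-2\in R$. Therefore
\[
\sum_{j\in R'}b_j\le\sum_{j\in R}(b_{j-1}+b_{j+1})=\ell\sum_{j\in R}b_j,
\qquad\text{so}\qquad a_m\ge\frac12\sum_{j\in R}b_j\ge0 .
\]
Thus $gh$ is admissible. For odd $m$ we have $d-1\in R$, so $a_m\ge1/2$. In $q^{-d}g^2=(U_d-\epsilon U_{d-1})^2$, the coefficient of $U_m$ is nonnegative for even $m$ and equals $-2\epsilon$ for odd $m\le2d-1$. For these odd $m$, the coefficient of $U_m$ in $q^{-d}f$ is at least $(\lambda+\tau)/(2\sqrt q)-2\epsilon\ge0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Put $\omega=\tau/(k+\lambda-\tau)=\rho/(1-\rho+\rho^2)$. The hypothesis $c+\lambda>\tau$ is equivalent to $\omega\delta<1$. Since $c=(k-\lambda\delta)/(1+\delta)$, we have
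\[
N(\tau)=2[d]+\frac{2q^d}{1-\omega\delta},\qquad
M(k,t,c)=2[d]+q^d\,\frac{2+\delta(1-\rho^2)}{1-\rho^2\delta}.
\]
So $N(\tau)<M(k,t,c)$ exactly when $\delta\bigl(1+\rho^2-2\omega-\omega\delta(1-\rho^2)\bigr)>0$. Multiplying by $(1-\rho+\rho^2)/(1-\rho)$ turns this into \eqref{better}. If \eqref{better} fails, the theorem follows from \eqref{old}, so assume that it holds.

We first check that $f$ is admissible. For $d=1$ this is clear, as $f=(x-\lambda)(x+\tau)$. Let $d\ge2$. By \eqref{better}, $\rho<0.46$ and $\delta<1/\rho$. Then $\sqrt q\le\lambda<0.22k$, which forces $k\ge20$ and $\lambda>4$. Hence $\lambda\delta<\rho k\le q/2$ and $4\delta<\lambda/\rho=\tau$, and Lemma \ref{adm} applies.

Next, $f\le0$ on $[-\tau,\lambda]$. For $x<-\tau$ we have
\begin{equation}\label{ratio}
\frac{f(x)}{x^2-\tau^2}=\frac{|x|+\lambda}{|x|+\tau}\,h(x)^2 .
\end{equation}
Both factors are nondecreasing in $|x|$, because $\lambda\le\tau$ and the zeros of $h$ lie in $[-\lambda,\lambda]$. So Theorem \ref{lp} applies with $K=f(-k)/(k(k-\lambda))$ and gives
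\[
nL(f)\le f(k)+f(-k).
\]

Write $f=g\psi$ with $\psi=(x+\tau)h$. Then $\psi^+=kh^-+\tau h^+$ and $\psi^-=kh^++\tau h^-$. The ratio $\psi^-/\psi^+$ increases with $h^+/h^-$, so \eqref{hpm} gives
\[
\frac{\psi^-}{\psi^+}\le\frac{k(\lambda+\tau)}{k^2+\lambda\tau}=\omega .
\]
By \eqref{Lg}, $L(f)=\psi^+-\delta\psi^->0$. Also $f(k)+f(-k)=2(g^+\psi^++g^-\psi^-)$. Therefore
\[
n\le2\,\frac{[d+1]\psi^+-\delta[d]\psi^-}{\psi^+-\delta\psi^-}
=2[d]+\frac{2q^d}{1-\delta\psi^-/\psi^+}\le N(\tau).\qedhere
\]
\end{proof}

\begin{corollary}\label{plateau}
Let $k\to\infty$.
\begin{enumerate}
\item If $k^{3/4}\ll c\le k$, then $v(k,\lambda)\le(2+o(1))(k-1)^{t-2}$, uniformly in $t$.
\item If $d$ is fixed and $0\le x\ll k^{1/4}$, then $v(k,\sigma_d+x)\le(2+o(1))k^d$.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (1) holds because $\tau<\sqrt2\,k^{3/4}$. As $c$ decreases from $k$ to $k^{3/4}$, \eqref{shift} shows that $\lambda-\sigma_d=\Theta(\delta)$ moves continuously from $0$ to $\Theta(k^{1/4})$. So $\sigma_d+x$ arises from a value of $c$ with $\delta\ll k^{1/4}$, that is, with $c\gg k^{3/4}$.
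\end{proof}

For $d=1$, part (2) is weaker than the results quoted in the introduction. We now show that the corollary is sharp. The subgraphs in the next proof are familiar from constructions of small regular graphs of given girth; see \cite{GH}.

\begin{proposition}\label{sharp}
Let $d\in\{2,3,5\}$ and $0\le x\ll k^{1/4}$. If $k-1$ is a prime power or $x\ge k^{0.03}$, then $v(k,\sigma_d+x)=(2+o(1))k^d$.
\end{proposition}

\begin{proof}
For each prime power $p$ there is a generalized $(d+1)$-gon of order $(p,p)$. Its incidence graph is bipartite and $(p+1)$-regular, with diameter $d+1$, girth $2d+2$ and second eigenvalue $2\sqrt p\cos\frac{\pi}{d+1}$ \cite[Section 6.5]{BCN}. If $p=k-1$, this graph has $2[d+1]$ vertices and we are done.

Otherwise choose a prime $p$ with $k\le p\le k+O(k^{0.525})$, as we may by \cite{BHP}. Fix an edge $uw$. Mark $k$ neighbors of $u$ other than $w$, and $k$ neighbors of $w$ other than $u$. Keep the vertices at distance $d$ from $u$ whose geodesic from $u$ starts with a marked neighbor, and do the same for $w$. A kept vertex of the first kind has distance $d+1$ from $w$, and the geodesics from $w$ to its $p+1$ neighbors start with distinct neighbors of $w$. So it has exactly $k$ kept neighbors, and the same holds for the second kind. We obtain a $k$-regular induced subgraph on $2kp^{d-1}$ vertices. By interlacing, its second eigenvalue is at most $\sigma_d+O(k^{0.025})$, so in particular it is connected.
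\end{proof}

\begin{remark}\label{hexagon}
The exponent $3/4$ cannot be lowered for $t=4$. For a prime power $p$, the collinearity graph of a generalized hexagon of order $(p,p^3)$ has
\[
k=p^4+p,\qquad n=(p+1)(p^8+p^4+1),\qquad\lambda_2=p^2+p-1
\]
\cite[Section 6.5]{BCN}. For $\lambda=\lambda_2$ we get $\delta=\lambda-q/\lambda\sim2p$ and $c\sim k^{3/4}/2$, while $n\sim k^{9/4}\sim M(k,4,c)/2$. The hypothesis of Theorem \ref{main} for $t=4$ reads $c>(1+o(1))k^{3/4}$, so it is within a factor $2$ of a point where the order is far larger than $k^2$.
\end{remark}

\section{Second largest eigenvalue close to $\sigma_d$}\label{sec:exact}

Put $c'=k-\lambda\delta=c(1+\delta)$. Then $\lambda$ is the largest zero of $xS_d-(k-c')S_{d-1}$. For $1\le c'\le k$, Theorem 4.1 of \cite{CKN} states that a \emph{bipartite} graph with $\lambda_2\le\lambda$ has at most
\[
2[d]+\frac{2kq^d}{c'}=N(\lambda)
\]
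vertices. It also states that, for $c'<k$, the bound is met exactly when there is a bipartite distance-regular graph of diameter $t$ with intersection array
\begin{equation}\label{array}
\{k,k-1,\dots,k-1,k-c';\,1,\dots,1,c',k\}.
\end{equation}
For $c'=k$ it is met exactly when there is a generalized $(t-1)$-gon of order $(q,q)$. We now remove the assumption that the graph is bipartite.

\begin{theorem}\label{exact}
For each $t\ge4$ there is a constant $C_t$ with the following property. Let $C_tk^{11/12}\le c\le k$, and let $\lambda$ be the second largest eigenvalue of $T(k,t,c)$. Then every connected $k$-regular graph with $\lambda_2\le\lambda$ and at least $N(\lambda)$ vertices is bipartite. Consequently
\[
v(k,\lambda)\le N(\lambda)=M(k,t,c)-\Bigl(\frac kc-1\Bigr)\frac{k-\lambda}{k+\lambda}\,(k-1)^{t-2}.
\]
For $c<k$, equality holds if and only if there is a distance-regular graph with intersection array \eqref{array}.
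\end{theorem}

\begin{proof}
The formula for $N(\lambda)$ is a direct computation, and the consequences follow from \cite{CKN}. Let $G$ have $\lambda_2\le\lambda$ and $n\ge N(\lambda)$. We must show that $G$ is bipartite.

The hypothesis forces $k\ge C_t^{12}$, so we may take $k$ large. Implied constants depend only on $t$, and not on $C_t$. Put $\Delta=1+\delta\le k/c$ and $\beta=\Delta k^{-1/4}$. Then
\[
\Delta\le k^{1/12},\qquad k^{-1/4}\le\beta\le\Delta\beta=o(1),\qquad\Delta^2\beta\le C_t^{-3}.
\]
Also $\sqrt q\le\lambda<2\sqrt q$, and Lemma \ref{adm} applies. By \eqref{hpm},
\[
h^-=k^{d-1}\bigl(1+O(1/k)\bigr),\qquad h^+=O(k^{d-3/2}).
\]
For a vector $y$ and a set $Z$ of vertices, $y(Z)$ is the sum of the entries of $y$ on $Z$. Given a partition of the vertices into two classes, an edge is \emph{inner} if its ends lie in the same class. If the classes $X$ and $Y$ span $e(X)$ and $e(Y)$ edges, then regularity gives
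\begin{equation}\label{balance}
k(|X|-|Y|)=2e(X)-2e(Y).
\end{equation}

\medskip
\noindent\emph{Step 1: a partition with few inner edges.}
Since $2[d+1]\le N(\lambda)\le n\le N(\tau)$, we have $n=2k^d(1+O(\beta))$. The polynomial $\psi=(x+\tau)h$ has $\psi^+=k^d(1+O(\beta))$ and $\psi^-=O(k^{d-1/4})$. Hence $L(f)=k^d(1+O(\beta))$ and $f(k)=k^{2d}(1+O(\beta))$. By \eqref{ratio}, Theorem \ref{lp} applies with $K=(|\lambda_n|+\lambda)^{2d-2}$, and gives
\[
k^{2d}(1-O(\beta))\le k^2(|\lambda_n|+\lambda)^{2d-2}.
\]
As $d\ge2$, it follows that $k+\lambda_n=O(\beta k)$.

We now split the vertices by the signs of an eigenvector, a standard device (compare \cite{Tr}). Let $\phi$ be an eigenvector for $\lambda_n$ with $\|\phi\|^2=n$, and let $\mu$ be the mean of the numbers $|\phi_u|$. Summing over edges $uw$,
\[
(k-\lambda)\sum_u(|\phi_u|-\mu)^2\le\sum_{uw}(|\phi_u|-|\phi_w|)^2\le\sum_{uw}(\phi_u+\phi_w)^2=(k+\lambda_n)n .
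\]
So $n(1-\mu^2)=\sum_u(|\phi_u|-\mu)^2=O(\beta n)$, and only $O(\beta n)$ vertices have $|\phi_u|<1/2$. Let $X=\{u:\phi_u\ge0\}$ and let $Y$ be its complement. An inner edge either meets one of these vertices or has $(\phi_u+\phi_w)^2\ge1$. Hence there are $O(\beta k^{d+1})$ inner edges. By \eqref{balance}, both classes have size $k^d(1+O(\beta))$.

\medskip
\noindent\emph{Step 2: few vertices are missed by walks.}
For a vertex $u$ with unit vector $e_u$, put
\[
W_u=S_d(A)e_u,\qquad y=h(A)e_u,\qquad\gamma=g(A)e_u=(A-\lambda I)y .
\]
Let $Z$ be any set with $|Z|=(1+o(1))k^d$ and $W_u(Z)\ge[d+1]/2$. Define
\[
H=\{w\in Z:W_u(w)=0\},\qquad\xi=|H|/|Z|,\qquad z=\xi\one_Z-\one_H .
\]
The entries of $z$ sum to zero. We have
\begin{align}
y^\top\gamma&\ge h^+-\delta h^-,\label{yy}\\
z^\top\gamma&\ge\xi\,\gamma(Z),\label{zy}\\
z^\top Ez&\le\lambda(1-\xi)|H|+2\xi\,\one_H^\top A\one_Z .\label{zz}
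\end{align}
Indeed, $y^\top\gamma=(gh)(A)_{uu}$, so \eqref{yy} follows from Lemma \ref{adm}, \eqref{diag} and \eqref{Lg}. Inequality \eqref{zy} holds because $\gamma=W_u-\delta S_{d-1}(A)e_u$ is nonpositive on $H$. Inequality \eqref{zz} follows by expanding $z^\top Az$ and dropping two nonnegative terms.

By \eqref{yy},
\[
y^\top Ey=-y^\top\gamma+\frac{k-\lambda}{n}h(k)^2=O(\Delta k^{d-1}).
\]
Also $\gamma(Z)\ge[d+1]/2-\delta[d]\ge k^d/3$, so $-z^\top Ey=z^\top\gamma\ge\xi k^d/3$. The Cauchy--Schwarz inequality $(z^\top Ey)^2\le(y^\top Ey)(z^\top Ez)$ now gives
\begin{equation}\label{holes}
|H|=O\Bigl(\Delta k^{d-1/2}+\frac{\Delta}{k}\,\one_H^\top A\one_Z\Bigr).
\end{equation}

\medskip
\noindent\emph{Step 3: a partition with small inner degrees.}
For each vertex $u$ choose $Z_u\in\{X,Y\}$ with $W_u(Z_u)\ge[d+1]/2$. Fix $u$ and apply Step 2 with $Z=Z_u$. Since $\one_H^\top A\one_Z\le2e(Z)=O(\beta k^{d+1})$, we get $|H|=O(\Delta\beta k^d)$. As $W_u$ is a nonnegative integer vector,
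\[
\|W_u-\one_Z\|_1=[d+1]-|Z|+2|H|=O(\Delta\beta k^d).
\]
Consequently
\[
\sum_{w\sim u}W_w(Z)=\one_Z^\top AW_u\le2e(Z)+k\|W_u-\one_Z\|_1=O(\Delta\beta k^{d+1}).
\]
So only $O(\Delta\beta k)$ neighbors $w$ of $u$ have $Z_w=Z_u$.

From now on we use the partition into the classes $\{u:Z_u=X\}$ and $\{u:Z_u=Y\}$. Let $a$ be the largest number of inner edges at a vertex. We have shown that $a=O(\Delta\beta k)=o(k)$. It remains to prove that $a=0$.

\medskip
\noindent\emph{Step 4: there are no inner edges.}
Suppose that $a\ge1$, and let $u$ lie on $a$ inner edges. Let $Z$ be the class in which walks of length $d$ from $u$ without inner edges end, and let $Z'$ be the other class. Put $m=|Z|$, $m'=|Z'|$ and $\nu=[d+1]/m$. By \eqref{balance}, $m'=m(1+O(a/k))$. So $m$ and $m'$ are both $(1+o(1))k^d$, and
\begin{equation}\label{loss}
m\ge\frac n2-\frac{am'}{2k}\ge\frac{N(\lambda)}2-\Bigl(\frac12+o(1)\Bigr)ak^{d-1}.
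\end{equation}

For $j\le d$, only a fraction $O(a/k)$ of the non-backtracking walks of length $j$ from $u$ contain an inner edge. The polynomials $h$, $S_d$ and $S_{d-1}$ are nonnegative combinations of the $F_j$, so
\begin{equation}\label{mass}
\begin{aligned}
y(Z)&=h^++O(ak^{d-2}),&\qquad\gamma(Z)&=[d+1]+O(ak^{d-1}),\\
y(Z')&=h^-+O(ak^{d-2}),&\gamma(Z')&=-\delta[d]+O(ak^{d-1}).
\end{aligned}
\end{equation}
Likewise $W_u(Z)\ge[d+1]/2$, so Step 2 applies to $u$ and $Z$. This time $\one_H^\top A\one_Z\le a|H|$, and $\Delta a/k=O(C_t^{-3})$. If $C_t$ is large enough, \eqref{holes} gives
\begin{equation}\label{fewholes}
|H|=O(\Delta k^{d-1/2}).
\end{equation}
On the other hand, a walk of length $d$ whose first edge is its only inner edge ends in $Z'$. There are at least $a(k-a-1)^{d-1}$ such non-backtracking walks from $u$. Therefore
\begin{equation}\label{gain}
|H|\ge m-W_u(Z)\ge m-[d+1]+(1-o(1))ak^{d-1}.
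\end{equation}
In particular $1-\xi\le\nu$.

Let $\pi=\frac{y(Z)}{m}\one_Z+\frac{y(Z')}{m'}\one_{Z'}$ and $\tilde y=y-\pi$. Both $\tilde y$ and $z$ are orthogonal to $\one_Z$ and $\one_{Z'}$. The entries of $\pi$ are $O(1/k)$, so $(\lambda I-A)\pi$ differs from a vector that is constant on each class by $O(a/k)$ in each entry. Also $\|\tilde y\|_1\le2h(k)=O(k^{d-1})$ and $\|z\|_1\le2|H|$. Using \eqref{yy}--\eqref{zz} and \eqref{mass}, we obtain
\begin{align*}
\tilde y^\top E\tilde y&=-y^\top\gamma+\pi^\top\gamma-\tilde y^\top(\lambda I-A)\pi
\le\delta h^-\Bigl(1-\frac{[d]}m\Bigr)-h^+(1-\nu)+O(ak^{d-2}),\\
z^\top E\tilde y&=-z^\top\gamma-z^\top(\lambda I-A)\pi\le-\nu|H|+O(a|H|/k),\\
z^\top Ez&\le\lambda\nu|H|+2a|H|^2/m .
\end{align*}
We substitute these into $\lambda^{-1}(\lambda\tilde y+z)^\top E(\lambda\tilde y+z)\ge0$. By \eqref{fewholes}, the error terms and $2a|H|^2/(\lambda m)$ are all $O(a\Delta^2k^{d-3/2})=o(ak^{d-1})$. Hence
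\[
\nu|H|+\lambda h^+(1-\nu)-\lambda\delta h^-\Bigl(1-\frac{[d]}m\Bigr)\le o(ak^{d-1}).
\]
By \eqref{hpm} and the definition of $N(\lambda)$,
\begin{align*}
\nu(m-[d+1])+\lambda h^+(1-\nu)-\lambda\delta h^-\Bigl(1-\frac{[d]}m\Bigr)
&=\frac{h^-}{m}\Bigl(k(m-[d+1])-\lambda\delta(m-[d])\Bigr)\\
&=\frac{h^-(k-\lambda\delta)}{m}\Bigl(m-\frac{N(\lambda)}2\Bigr).
\end{align*}
Both $\nu$ and $h^-(k-\lambda\delta)/m$ are $1+o(1)$. So \eqref{gain} and \eqref{loss} give
\[
(1-o(1))ak^{d-1}-\Bigl(\frac12+o(1)\Bigr)ak^{d-1}\le o(ak^{d-1}).
\]
This is impossible for large $k$. Thus $a=0$, and $G$ is bipartite.
\end{proof}

The first part of the next corollary solves Problem 5.1 of \cite{CKNV} for large prime powers.

\begin{corollary}\label{values}
\leavevmode
\begin{enumerate}
\item For all sufficiently large $k$ we have $v(k,\sqrt k)\le2k^2$, with equality if $k$ is a prime power.
\item If $r$ is a sufficiently large power of $2$, then $v(r^2-r+1,r)=2(r^2+1)(r^2-r+1)$.
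\end{enumerate}
\end{corollary}

\begin{proof}
Take $t=4$, so that $\lambda\delta=\lambda^2-q$. In (1) we have $c=k-\sqrt k$ and $c'=k-1$. In (2) we have $c=(r-1)^2/2$ and $c'=(r-1)^2$. Theorem \ref{exact} applies in both cases, and $N(\lambda)=2k+2kq^2/c'$ is the stated number. Bipartite graphs of these orders are listed in \cite[Table 1]{CKN}. They are the incidence graphs of an affine plane of order $k$ with a parallel class removed, and of a partial geometry with $k$ points on each line and $k$ lines on each point.
\end{proof}

Some lower bound on $k$ is needed in (1), since the Odd graph gives $v(4,2)=35>32$.

\section{Other values of $v(k,\lambda)$}\label{sec:other}

Theorem \ref{main} does not help when $k$ or $c$ is small. Here we use instead the fact that numbers of walks are integers. Let $c\ge1$ and $M=M(k,t,c)$, and let $\Phi$ be as in \eqref{Phi}, so that $\Phi(k)=cM$. The proof of \cite[Theorem 2.3]{CKNV} shows that $f=\Phi^2/(x-\lambda)$ is admissible and that $L(f)=f(k)/M$. If $\lambda_2\le\lambda$, then $\tr f(A)\ge nL(f)$ reads
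\begin{equation}\label{slack}
\sum_{\lambda_i<\lambda}\frac{\Phi(\lambda_i)^2}{\lambda-\lambda_i}\le\frac{c^2M(M-n)}{k-\lambda}.
\end{equation}
Consequently, summing over ordered pairs of vertices,
\begin{equation}\label{variance}
\sum_{u,w}\Bigl(\Phi(A)_{uw}-\frac{cM}{n}\Bigr)^2=\sum_{i\ge2}\Phi(\lambda_i)^2\le\frac{\lambda-\lambda_n}{k-\lambda}\,c^2M(M-n).
\end{equation}

\begin{proposition}\label{nonint}
Let $k\ge3$, and suppose that $c\ge1$ is not an integer. There is an $\varepsilon=\varepsilon(k,c)>0$ such that $v(k,\lambda)\le(1-\varepsilon)M(k,t,c)$ for every $t\ge3$.
\end{proposition}

\begin{proof}
If $u$ and $w$ are at distance more than $d$, then $\Phi(A)_{uw}=F_{d+1}(A)_{uw}$ is an integer. A ball of radius $d$ has at most $1+k[d]\le cM/(c+k-2)$ vertices. With $\theta=n/M\le1$, inequality \eqref{variance} therefore gives
\[
\theta\Bigl(\theta-\frac{c}{c+k-2}\Bigr)\dist(c/\theta,\mathbb Z)^2\le\frac{k+2\sqrt q}{k-2\sqrt q}\,c^2(1-\theta).
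\]
This inequality does not involve $t$, and it fails for all $\theta$ close enough to $1$.
\end{proof}

Problem 5.4 of \cite{CKNV} concerns $t=3$ and $c=1$ in the absence of a Moore graph, where the bound given is $k^2$.

\begin{proposition}\label{moore}
For all sufficiently large $k$, we have $v\bigl(k,\frac12(\sqrt{4k-3}-1)\bigr)<\frac45(k^2+1)$.
\end{proposition}

\begin{proof}
Here $\Phi=(x-\lambda)(x+\lambda+1)$ and $M=k^2+1$. There is no Moore graph of diameter $2$ for $k>57$ \cite{HS}, so $n<M$. Suppose that $n\ge4M/5$. The entries of $\Phi(A)$ are integers with mean $M/n$, and $(j-1)(j-2)\ge0$ for every integer $j$. So the left side of \eqref{variance} is at least $(M-n)(2n-M)$. This gives
\[
\frac{\lambda-\lambda_n}{k-\lambda}\ge\frac{2n}M-1\ge\frac35 .
\]
The term $i=n$ of \eqref{slack} gives $(\lambda-\lambda_n)(\lambda_n+\lambda+1)^2\le(1/5+o(1))k^3$. These inequalities are incompatible for large $k$, because $(3/5)^3>1/5$.
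\end{proof}

\section{Final remarks}

Our results do not determine $v(k,\lambda)$ in general. In particular, for fixed $k$ they do not change the exponential rate at which \eqref{old} grows with $t$. We end with three questions that we could not answer.

\begin{problem}
Does Theorem \ref{exact} hold for all $c$ with $C_tk^{3/4}\le c\le k$?
\end{problem}

Corollary \ref{plateau} gives the leading term when $c\gg k^{3/4}$, and Remark \ref{hexagon} shows that for $t=4$ the range cannot be larger. The exponent $11/12$ is used only to derive \eqref{fewholes}, and we have no reason to think that it is optimal.

\begin{problem}
For odd $d\ge3$, does $v(k,\sigma_d+x)\le(2+o(1))k^d$ hold whenever $0\le x\ll k^{1/3}$?
\end{problem}

This is true for $d=1$, and its analogue is false for $d=2$. For $d=3$ the exponent $1/3$ would be best possible: the collinearity graph of a generalized octagon of order $(p,p^2)$ has $\lambda_2-\sigma_3\sim k^{1/3}$ and $n\sim k^{10/3}$.

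\begin{problem}
For which $k$ does $v(k,\sqrt k)>2k^2$ hold?
\end{problem}

By Corollary \ref{values} there are only finitely many such $k$, and $k=4$ is one of them.

\end{document}
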